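\documentclass[10pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathdots}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Th]{Remark}
\newtheorem*{Ex}{Example}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\Lie}{\mathcal L}

\title{A short proof of the local normal forms for\\
geodesically equivalent pseudo-Riemannian metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bolsinov and Matveev described, near almost every point, all pairs of
pseudo-Riemannian metrics with the same unparameterized geodesics. We give a
short proof of their result. For a Jordan block, real or complex, geodesic
equivalence amounts to the closedness of one 1-form depending rationally on a
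parameter, and the normal coordinates come from integrating its partial
fractions.
\end{abstract}

\section{Introduction}

\subsection{Definition and history}

Metrics $g$ and $\bar g$ on a manifold $M^m$ are called \emph{geodesically
equivalent} when their geodesics agree up to parameterization. The problem of
describing such pairs goes back to Beltrami \cite{Beltrami}. For Riemannian
metrics, near a generic point, it was settled by Dini \cite{Dini} on surfaces
and by Levi-Civita \cite{LC} in all dimensions. In indefinite signature the
operator relating the two metrics may have Jordan blocks and non-real
eigenvalues. This case was solved by Bolsinov and Matveev, who reduced it to
three kinds of basic blocks in \cite{splitting} and described the blocks in
\cite{BM}. For non-generic points in dimension two, see \cite{AB}.

This paper gives a new proof of the whole local description in \cite{BM},
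including the reduction to blocks and the converse statements. The only result
on geodesic equivalence that we take from the literature is the classical
equation \eqref{main} below. All metrics and tensor fields are $C^\infty$.

\subsection{Compatible pairs and the reduction to blocks}

For a bilinear form $b$ and an operator $A$ we write $bA=b(A\,\cdot\,,\cdot)$.
Scalars are identified with scalar operators. For a $(1,1)$-tensor $L$ we put
$\tau=\tr L$ and $\chi=\chi(t)=\det(t-L)$.

\begin{Def}
A metric $g$ and a nondegenerate $g$-selfadjoint $(1,1)$-tensor $L$ are
\emph{compatible} if, for all vectors $u,v,w$,
\begin{equation}\label{main}
g\bigl((\nabla_uL)v,w\bigr)=\tfrac12\bigl(g(u,v)\,w(\tau)+g(u,w)\,v(\tau)\bigr).
\end{equation}
\end{Def}

Every metric $\bar g$ can be written as $|\det L|^{-1}gL^{-1}$ for a unique
nondegenerate $g$-selfadjoint $L$. By a theorem of Sinjukov \cite{Sinjukov}
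(see also \cite[Theorem 2]{benenti}), $\bar g$ is geodesically equivalent to
$g$ exactly when $g$ and $L$ are compatible. So the task is to describe
compatible pairs.

\begin{Th}[Gluing and splitting, \cite{splitting}]\label{split}
\textup{(a)} Let $(h_i,L_i)$ be compatible pairs on manifolds $M_i$,
$i=1,\dots,k$, whose characteristic polynomials $\chi_i$ are pairwise coprime
at each point of $M_1\times\dots\times M_k$. Then the following pair on the
product is compatible:
\begin{equation}\label{glue}
g=\bigoplus_{i}\,h_i\prod_{j\ne i}\chi_j(L_i),\qquad L=\bigoplus_i L_i .
\end{equation}

\textup{(b)} Let $(g,L)$ be compatible and $\chi=\chi_1\cdots\chi_k$, where the
$\chi_i$ are monic, pairwise coprime at each point, and have smooth real
coefficients. Then $(g,L)$ is locally obtained as in \textup{(a)}, with $\chi_i$
the characteristic polynomial of $L_i$.
\end{Th}

A point is \emph{regular} if the number of distinct eigenvalues of $L$, and the
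sizes of the Jordan blocks of each of them, are constant near it. Such points
form an open dense set. Near a regular point the eigenvalues are smooth, since
an eigenvalue of multiplicity $n$ is a simple root of $\partial_t^{n-1}\chi$.
Theorem \ref{split} therefore reduces the description to the case where $L$ has
one real eigenvalue, or one conjugate pair of non-real eigenvalues, of constant
geometric multiplicity. The next three theorems cover these cases.

\subsection{Normal forms of the blocks}

\begin{Th}[\cite{BM}]\label{mult}
Let $(g,L)$ be compatible on a connected manifold. Suppose that the spectrum of
$L$ is a real function $\lambda$, or a non-real pair $\lambda,\bar\lambda$, and
that $\lambda$ has geometric multiplicity at least two everywhere. Then
$\lambda$ is constant and $\nabla L=0$. In particular, $g$ and $\bar g$ have
the same Levi-Civita connection.
\end{Th}

Conversely, a parallel $L$ clearly satisfies \eqref{main}. As in \cite{BM}, we
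refer to Boubel \cite{Boubel} for the finer classification of pairs with
$\nabla L=0$. It is not used in this paper.

Given real or complex variables $x_1,\dots,x_n$ and a function
$\lambda=\lambda(x_n)$, put
\[
a_k=k\lambda' x_k\quad(1\le k\le n-2),\qquad a_{n-1}=1+(n-1)\lambda' x_{n-1},
\]
\[
G=\begin{pmatrix}
 & & & & a_{n-1}\\
 & & &1& a_{n-2}\\
 & &\iddots& &\vdots\\
 &1& & & a_1\\
a_{n-1}&a_{n-2}&\cdots&a_1&\sum_{k=1}^{n-2}a_ka_{n-1-k}
\end{pmatrix},\qquad
\Lambda=\begin{pmatrix}
\lambda&1& & &a_1\\
 &\lambda&\ddots& &\vdots\\
 & &\ddots&1&a_{n-2}\\
 & & &\lambda&a_{n-1}\\
 & & & &\lambda
\end{pmatrix}.
\]
For $n=1$ this means $a_0=1$, $G=(1)$ and $\Lambda=(\lambda)$.

\begin{Th}[\cite{BM}]\label{real}
Let $(g,L)$ be compatible, with $L$ similar at every point to one $n\times n$
Jordan block with a real eigenvalue $\lambda$. Then near each point there are
coordinates $x_1,\dots,x_n$ in which
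\[
\lambda=\lambda(x_n),\qquad g=\pm G,\qquad L=\Lambda .
\]
Conversely, for every smooth $\lambda(x_n)$ these formulas define a compatible
pair wherever $\lambda\ne0$ and $a_{n-1}\ne0$.
\end{Th}

\begin{Th}[\cite{BM}]\label{complex}
Let $(g,L)$ be compatible, with $L$ similar at every point to the sum of two
$n\times n$ Jordan blocks with non-real eigenvalues $\lambda,\bar\lambda$. Then
near each point there are complex coordinates $z_1,\dots,z_n$ in which
$\lambda$ is a holomorphic function of $z_n$, the operator $L$ is complex
linear with matrix $\Lambda$, and $g$ is the real part of the complex bilinear
form with matrix
\[
-i\,G\,(\Lambda-\bar\lambda)^n .
\]
Here $G$ and $\Lambda$ are built from the variables $z_k$. Conversely, for
every holomorphic $\lambda(z_n)$ these formulas define a compatible pair
wherever $\im\lambda\ne0$ and $a_{n-1}\ne0$.
\end{Th}

\begin{Rem}
Nothing is assumed about the zeros of $d\lambda$. The sign in Theorem
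\ref{real} appears in the proof in \cite{BM}, though not in the statement. It
is needed, because it is the sign of the semidefinite form $g(L-\lambda)^{n-1}$.
\end{Rem}

\subsection{Idea of the proof and relation to earlier work}

For a Jordan block, linear algebra provides (up to the sign of $g$) a vector
field $e$ such that $g\bigl((t-L)^{-1}e,e\bigr)=1/\chi(t)$ for all $t$. Consider
the 1-form
\[
\omega=g\bigl((t-L)^{-1}e,\,\cdot\,\bigr).
\]
The metric is the sum of the residues in $t$ of $\chi\,\omega\otimes\omega$, and
we show that compatibility forces $d\omega=0$. The Poincar\'e lemma, applied to
the partial fractions of $\omega$, then produces the coordinates of Theorems
\ref{real} and \ref{complex}.

\begin{Ex}[A metric of Dini type]
The mechanism is already visible for $g=(X-Y)(dx^2-dy^2)$ and
$L=\operatorname{diag}(X,Y)$, where $X=X(x)$ and $Y=Y(y)$. Here
$e=(\partial_x-\partial_y)/(X-Y)$ and
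\[
\omega=\frac{dx}{t-X(x)}+\frac{dy}{t-Y(y)} .
\]
This form is closed, and its residues are the differentials of the coordinates.
\end{Ex}

The proof in \cite{BM} brings $g$ and $L$ to a simultaneous canonical form in a
moving frame, finds the connection matrix and the commutators of this frame,
and integrates them. Its complex case also relies on the gluing theorem, on the
vanishing of the Nijenhuis torsion of functions of $L$, and on the
Newlander--Nirenberg theorem. Our proofs of Theorems \ref{mult}--\ref{complex}
need none of these steps. In particular, the complex coordinates are just
primitives of closed complex-valued 1-forms.

The closest later work is that of Bolsinov, Konyaev and Matveev, who describe
the metrics compatible with $L$ through the symmetries of $L$ \cite{AppV},
building on their theory of Nijenhuis operators \cite{NijI,NijIV}. In
\cite[Proposition 3.1]{AppV} they construct a compatible metric from a coframe
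of closed forms $\alpha,\alpha\circ L,\dots,\alpha\circ L^{m-1}$. Lemma
\ref{converse} is essentially that proposition, with a shorter proof, and Lemma
\ref{lie} is a variant of the connection-free criterion
\cite[Theorem 1.1]{AppV}. The step that we have not found in the literature goes
in the opposite direction: the closed forms can be read off algebraically from
the given pair (Lemmas \ref{vector} and \ref{closed}), with no prior normal form
for $L$.

The integrals $I_t$ of Section \ref{s2} are due to Matveev and Topalov
\cite{MT}. The proof of Theorem \ref{mult} in \cite{BM} also uses them. We
shorten it by looking at their roots, a device familiar from the Riemannian
theory. Theorem \ref{split} is proved in the Appendix. The global applications
in \cite{BM} are not discussed here.

\section{Proof of Theorem \ref{mult}: several eigenvectors}\label{s2}

From now on $t$ is a parameter, kept fixed in all differentiations on $M$. Put
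\[
R=(t-L)^{-1},\qquad \rho=gR,\qquad \phi=\tfrac12\,d\tau\circ R .
\]
The form $\rho$ is symmetric, and $\chi R=\adj(t-L)$ is polynomial in $t$. Let
$(g,L)$ be any compatible pair. Substituting \eqref{main} into the identities
$\nabla_uR=R(\nabla_uL)R$ and $u(\chi)=-\chi\tr(R\,\nabla_uL)$, we get
\begin{gather}
(\nabla_u\rho)(v,w)=\rho(u,v)\,\phi(w)+\rho(u,w)\,\phi(v),\label{drho}\\
d\chi=-2\chi\phi,\qquad\text{that is,}\qquad d\chi\circ(L-t)=\chi\,d\tau .
\label{dchi}
\end{gather}
Hence $\bigl(\nabla_u(\chi\rho)\bigr)(u,u)=0$. In other words, the polynomial
\[
I_t(u)=\chi\,\rho(u,u)=g\bigl(\adj(t-L)u,u\bigr)=g(u,u)\,t^{m-1}+\cdots
\]
does not change when $u$ runs through the velocity vectors of a geodesic.

Under the hypotheses of Theorem \ref{mult} we have $\adj(\lambda-L)=0$. So
along a non-null geodesic $\gamma$ the continuous function $\lambda$ is a root
of the fixed nonzero polynomial $I_t(\dot\gamma)$, and is therefore constant.
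The non-null geodesics from a point fill a dense subset of a normal
neighborhood of that point. Thus $\lambda$ is locally constant, hence constant.
Then $\tau=m\re\lambda$ is constant, and \eqref{main} gives $\nabla L=0$. \qed

\section{Proof of Theorem \ref{real}: one real Jordan block}\label{s3}

\subsection{The closed 1-form}\label{s31}

This subsection serves both Theorem \ref{real} and Theorem \ref{complex}. For
rational functions of $t$ we write $A\equiv B$ if $A-B$ is a polynomial. If
$A\equiv B$ and both vanish at $t=\infty$, then $A=B$. We denote by $\Res A$ the
sum of the residues of $A$ at its finite poles, which is the coefficient of
$t^{-1}$ in its expansion at infinity. The operation $\Res$ kills polynomials
and commutes with differentiation on $M$. Note that $\Res\rho=g$, and that
\begin{equation}\label{PR}
P(L)R\equiv P(t)R\quad\text{for every polynomial }P,
\end{equation}
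because $t-s$ divides $P(t)-P(s)$.

\begin{Lemma}\label{vector}
Let $(g,L)$ satisfy the hypotheses of Theorem \ref{real} or Theorem
\ref{complex}, and let $p\in M$. After changing the sign of $g$ if necessary,
which happens only in the real case, there is a vector field $e$ near $p$ such
that $\omega=\rho(e,\cdot)$ satisfies
\begin{equation}\label{square}
\omega(e)=1/\chi,\qquad \rho\equiv\chi\,\omega\otimes\omega .
\end{equation}
In particular, $g=\Res(\chi\,\omega\otimes\omega)$.
\end{Lemma}

\begin{proof}
This time $\adj(\lambda-L)\ne0$, so there is a real vector field $v$ with
$I_\lambda(v)\ne0$ near $p$. If $\lambda$ is real, choose the sign of $g$ so that
$I_\lambda(v)>0$. This does not affect \eqref{main}. Take a branch of
$I_t(v)^{-1/2}$ for $t$ near $\lambda(p)$ and, in the complex case, the
conjugate branch near $\bar\lambda(p)$. Let $P$ be the polynomial of degree $<m$
that has the same Taylor coefficients of orders $0,\dots,n-1$ as this function
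at each root of $\chi$. Its coefficients are smooth and real, and $\chi$ divides
$P^2I_t(v)-1$. For $e=P(L)v$, relation \eqref{PR} gives
\[
\rho(e,e)\equiv P^2\rho(v,v)=P^2I_t(v)/\chi\equiv1/\chi .
\]
Both ends vanish at infinity, so they are equal.

In the same way $\omega\bigl(U(L)e\bigr)=U/\chi$ for every polynomial $U$ of
degree $<m$. So the map $U\mapsto U(L)e$ is injective, and by dimension every
tangent vector has this form. For $u=U(L)e$ and $w=W(L)e$ we obtain
$\rho(u,w)\equiv UW/\chi=\chi\,\omega(u)\,\omega(w)$.
\end{proof}

\begin{Lemma}\label{closed}
The form $\omega$ of Lemma \ref{vector} is closed for every $t$.
\end{Lemma}

\begin{proof}
Differentiating $\rho(e,e)=1/\chi$ with the help of \eqref{drho} and
\eqref{dchi}, we find
\[
\omega(\nabla_ue)=\phi(u)/\chi-\phi(e)\,\omega(u).
\]
By \eqref{square}, $\rho(\nabla_ue,w)\equiv\chi\,\omega(\nabla_ue)\,\omega(w)$.
Therefore
\begin{align*}
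(\nabla_u\omega)(w)&=(\nabla_u\rho)(e,w)+\rho(\nabla_ue,w)\\
&\equiv\omega(u)\phi(w)+\phi(u)\omega(w)
+\phi(e)\bigl(\rho(u,w)-\chi\,\omega(u)\omega(w)\bigr).
\end{align*}
The last line is symmetric in $u$ and $w$, so $d\omega\equiv0$. Since $d\omega$
vanishes at $t=\infty$, it is zero.
\end{proof}

For the converse statements we remove the connection from \eqref{main}. For a
symmetric form $b$ such that $bL$ is symmetric, and a vector field $w$, put
\[
E_b(w)=\Lie_{Lw}b-\Lie_w(bL)-w(\tau)\,b,
\]
where $\Lie$ is the Lie derivative.

\begin{Lemma}\label{lie}
Let $L$ be selfadjoint for a metric $g$. Then $E_g(w)$ is tensorial in $w$, and
\eqref{main} holds if and only if $E_g=0$.
\end{Lemma}

\begin{proof}
Let $S(u,v,w)$ be the left side of \eqref{main} minus the right side. It is
symmetric in $v,w$. From $(\Lie_wb)(u,u)=(\nabla_wb)(u,u)+2b(\nabla_uw,u)$ we get
\[
E_g(w)(u,u)=2g\bigl((\nabla_uL)w,u\bigr)-g\bigl((\nabla_wL)u,u\bigr)-w(\tau)g(u,u)
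=2S(u,u,w)-S(w,u,u).
\]
Polarization gives $E_g(w)(u,v)+E_g(v)(u,w)=2S(u,v,w)$. So $E_g=0$ exactly when
$S=0$.
\end{proof}

\begin{Lemma}\label{converse}
Let $L$ be a $(1,1)$-tensor satisfying \eqref{dchi}, and let $\alpha$ be a
1-form such that $\omega=\alpha\circ R$ is closed for every $t$. If
$g=\Res(\chi\,\omega\otimes\omega)$ is nondegenerate, then $L$ is
$g$-selfadjoint and \eqref{main} holds.
\end{Lemma}

\begin{proof}
Since $\omega\circ(L-t)=-\alpha$ and $\chi\omega$ is a polynomial, we have
$gL=\Res(t\chi\,\omega\otimes\omega)$, which is symmetric. Let $\xi=(L-t)w$.
Then $\xi(\chi)=w(\tau)\chi$ by \eqref{dchi}. By Cartan's formula,
$\Lie_\xi\omega=d\bigl(\omega(\xi)\bigr)=-d\bigl(\alpha(w)\bigr)$. This does not
depend on $t$, so its product with $\chi\omega$ has no residues. Hence
\[
\Lie_{Lw}g-\Lie_w(gL)=\Res\Lie_\xi(\chi\,\omega\otimes\omega)
=\Res\bigl(\xi(\chi)\,\omega\otimes\omega\bigr)=w(\tau)\,g,
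\]
and Lemma \ref{lie} applies.
\end{proof}

\subsection{From partial fractions to coordinates}\label{s32}

\begin{Lemma}\label{integrate}
Let a function $\lambda$ and 1-forms $\theta_1,\dots,\theta_n$ be real-valued
\textup{(}respectively, complex-valued\textup{)}. The form
\[
\sigma=\sum_{k=1}^n\frac{\theta_k}{(t-\lambda)^k}
\]
is closed near $p$ for every $t$ if and only if there are real-valued
\textup{(}respectively, complex-valued\textup{)} functions $x_1,\dots,x_n$ near
$p$ such that, with $x_0=0$,
\begin{equation}\label{theta}
\theta_k=dx_k+(k-1)\,x_{k-1}\,d\lambda\quad(1\le k\le n),\qquad
d\lambda\wedge dx_n=0 .
\end{equation}
The $x_k$ can be chosen to vanish at $p$, and then $dx_k=\theta_k$ at $p$.
\end{Lemma}

\begin{proof}
Put $\theta_0=\theta_{n+1}=0$. For $1\le k\le n+1$, the coefficient of
$(t-\lambda)^{-k}$ in $d\sigma$ is $d\theta_k+(k-1)\,d\lambda\wedge\theta_{k-1}$.
If $k=1$, or if $\theta_{k-1}$ is already given by \eqref{theta}, this
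coefficient equals
\[
d\bigl(\theta_k-(k-1)\,x_{k-1}\,d\lambda\bigr).
\]
For $k\le n$, by the Poincar\'e lemma, it vanishes exactly when the required
$x_k$ exists, and the value $x_k(p)$ is arbitrary. For $k=n+1$ it equals
$n\,d\lambda\wedge dx_n$.
\end{proof}

The matrices $G$ and $\Lambda$ are simply expressed through the forms
\eqref{theta}. If $\lambda=\lambda(x_n)$, then $\theta_1=dx_1$,
$\theta_k=dx_k+a_{k-1}dx_n$ for $1<k<n$, and $\theta_n=a_{n-1}dx_n$. Multiplying
out, we see that $G$ is the matrix of
\[
\Theta=\sum_{k=1}^n\theta_k\otimes\theta_{n+1-k}
=\Res\bigl((t-\lambda)^n\sigma\otimes\sigma\bigr).
\]
The equality $L=\Lambda$, read row by row, says that
$dx_k\circ(L-\lambda)=\theta_{k+1}$ for all $k$. Where $a_{n-1}\ne0$, this is
equivalent to
\begin{equation}\label{chain}
\theta_k\circ(L-\lambda)=\theta_{k+1}\quad(1\le k\le n),\qquad\theta_{n+1}=0 .
\end{equation}
Note also that \eqref{chain} implies $\sigma\circ(t-L)=\theta_1$, that is,
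$\sigma=\theta_1\circ R$.

\begin{proof}[Proof of Theorem \ref{real}]
Choose the sign of $g$ and the field $e$ by Lemma \ref{vector}, and put
$\theta_k=g\bigl((L-\lambda)^{k-1}e,\cdot\bigr)$. Then \eqref{chain} holds, so
$\omega=\sigma$ and $g=\Res(\chi\,\omega\otimes\omega)=\Theta$. As $g$ is
nondegenerate, the $\theta_k$ are linearly independent. Lemmas \ref{closed} and
\ref{integrate} give coordinates $x_1,\dots,x_n$ near $p$ that satisfy
\eqref{theta}. In them $\lambda=\lambda(x_n)$, $g=G$ and $L=\Lambda$.

Conversely, let $g=G$ and $L=\Lambda$, and define $\theta_k$ by \eqref{theta}.
Then $\theta_1\circ R=\sigma$ is closed by Lemma \ref{integrate}, and
$g=\Res(\chi\,\sigma\otimes\sigma)$. The last row of $\Lambda$ shows that
$d\lambda\circ L=\lambda\,d\lambda$. Since
$d\chi/\chi=n\,d\lambda/(\lambda-t)$ and $\tau=n\lambda$, this gives
\eqref{dchi}. By Lemma \ref{converse}, $L$ is compatible with $g$, and hence
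also with $-g$.
\end{proof}

\section{Proof of Theorem \ref{complex}: two conjugate Jordan blocks}\label{s4}

Now $\chi=(t-\lambda)^n(t-\bar\lambda)^n$, and we extend all tensors complex
linearly. Take $e$ from Lemma \ref{vector} and write
$g(e,\cdot)=\theta_1+\bar\theta_1$, where $\theta_1$ lies in the generalized
$\lambda$-eigenspace of $L$ acting on complex covectors. The forms
$\theta_k=\theta_1\circ(L-\lambda)^{k-1}$ satisfy \eqref{chain}. Therefore
\[
\omega=\sigma+\bar\sigma,\qquad\text{where}\quad
\bar\sigma=\sum_{k=1}^n\frac{\bar\theta_k}{(t-\bar\lambda)^k}.
\]
Both $\chi\,\sigma\otimes\bar\sigma$ and $(t-\lambda)^n\sigma$ are polynomials,
and $(t-\bar\lambda)^n\sigma\equiv\sigma\circ(L-\bar\lambda)^n$ by \eqref{PR}.
Hence
\begin{equation}\label{gcomplex}
\Res(\chi\,\omega\otimes\omega)=2\re\Res(\chi\,\sigma\otimes\sigma)
=\re\bigl(2\,\Theta\,(L-\bar\lambda)^n\bigr).
\end{equation}
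The left side is the nondegenerate form $g$, so the $2n$ forms
$\theta_k,\bar\theta_k$ are linearly independent.

By Lemma \ref{closed}, $d\sigma+d\bar\sigma=0$. The two summands vanish at
infinity and have no common pole, so $d\sigma=0$. Apply Lemma \ref{integrate}
to $(1+i)\sigma$ and call the resulting functions $z_1,\dots,z_n$. At $p$ we have
$dz_k=(1+i)\theta_k$, so their real and imaginary parts form a coordinate
system. The equation $d\lambda\wedge dz_n=0$ says that $\lambda$ depends on
$z_n$ alone and is holomorphic. The computation after Lemma \ref{integrate},
applied to the forms $(1+i)\theta_k$, shows that $L$ is complex linear with
matrix $\Lambda$ and that $G=(1+i)^2\Theta$. Thus $2\Theta=-iG$, and
\eqref{gcomplex} is the required formula for $g$.

Conversely, let $g$ and $L$ be given by the formulas of the theorem. Define the
forms $(1+i)\theta_k$ by \eqref{theta} with $z_k$ in place of $x_k$, and put
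$\alpha=\theta_1+\bar\theta_1$. Then \eqref{chain} holds, the form
$\omega=\alpha\circ R=\sigma+\bar\sigma$ is closed by Lemma \ref{integrate},
and $g=\Res(\chi\,\omega\otimes\omega)$ by \eqref{gcomplex}. As in the real
case, $d\lambda\circ L=\lambda\,d\lambda$ and its conjugate give \eqref{dchi}.
Lemma \ref{converse} completes the proof. \qed

\section*{Appendix. Proof of Theorem \ref{split}: gluing and splitting}

By induction it is enough to treat $k=2$. We use the following fact three
times.
\begin{itemize}
\item[$(*)$] If operators $A$ and $B$ have no common complex eigenvalue and a
linear map $F$ satisfies $FA=BF$, then $F=0$.
\end{itemize}
Indeed, if $Q$ is the characteristic polynomial of $A$, then $0=FQ(A)=Q(B)F$,
and $Q(B)$ is invertible.

\medskip
\emph{Step 1. The Nijenhuis torsion.} Put $N(w)=\Lie_{Lw}L-L\,\Lie_wL$. The
expression
\[
N(w)u=[Lw,Lu]-L[Lw,u]-L[w,Lu]+L^2[w,u]
\]
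is skew in $w,u$. The Leibniz rule gives $E_{bL}(w)=E_b(w)L+bN(w)$. For a
compatible pair, Lemma \ref{lie} then shows that
$g\bigl(N(w)u,v\bigr)=E_{gL}(w)(u,v)$. This trilinear form is skew in $w,u$ and
symmetric in $u,v$, so it is zero. Thus $N=0$. In turn, whenever $N=0$, the same
Leibniz formula gives
\begin{equation}\label{hierarchy}
E_{bP(L)}(w)=E_b(w)\,P(L)
\end{equation}
for all polynomials $P$ with constant coefficients. (Both facts are known, see
\cite{benenti,splitting}. The second is a form of the Sinjukov--Topalov
theorem.)

\medskip
\emph{Step 2. In case \textup{(b)}, the operator $L$ splits.} The distributions
$V_i=\ker\chi_i(L)$ are complementary and $g$-orthogonal. Let $\pi$ be the
projection onto $V_1$ along $V_2$. For a section $w$ of $V_2$ put
$F(w)=\pi\circ\Lie_wL$. This is tensorial in $w$, because
$(\Lie_{fw}L-f\Lie_wL)u=u(f)Lw-(Lu)(f)w$ lies in $V_2$. From $N=0$ we get
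$F(Lw)=LF(w)$, so $F=0$ by $(*)$. This means that
\begin{equation}\label{bracket}
\pi[w,Lu]=L\,\pi[w,u]\qquad\text{for all vector fields }u .
\end{equation}
On sections $u$ of $V_2$ the map $u\mapsto\pi[w,u]$ is tensorial, so it vanishes
by \eqref{bracket} and $(*)$. Thus $V_2$ is integrable, and by symmetry so is
$V_1$. Choose coordinates $(x,y)$ such that the fields $\partial_{x_j}$ span
$V_1$ and the fields $\partial_{y_j}$ span $V_2$. Then $F(\partial_{y_j})=0$ says
that the first block of $L$ does not depend on $y$. By symmetry,
$L=L_1(x)\oplus L_2(y)$.

\medskip
\emph{Step 3. The metric.} In both (a) and (b) we now have
\[
L=L_1(x)\oplus L_2(y),\qquad g=h_1\chi_2(L_1)\oplus h_2\chi_1(L_2).
\]
In case (b) the second formula defines metrics $h_i$ on $V_i$ for which $L_i$ is
selfadjoint, and which might depend on both $x$ and $y$. Each $L_i$ satisfies
$N=0$ and \eqref{dchi}. In (a) this follows from its compatibility with $h_i$,
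and in (b) from restricting these identities for $L$ to $V_i$.

Let $w=\sum_j w_j(x)\,\partial_{x_j}$. Then
\[
E_g(w)=E_{h_1}(w)\,\chi_2(L_1)\ \oplus\
\bigl(\partial_{Lw}h_2-(\partial_wh_2)L_2\bigr)\,\chi_1(L_2),
\]
where $\partial_w$ differentiates matrix entries and $E_{h_1}$ is computed with
$L_1$ on the leaves $y=\mathrm{const}$. The first block comes from
\eqref{hierarchy}, since $\chi_2$ has constant coefficients on these leaves. In
the second block, the terms in which $h_2$ is not differentiated add up to
$h_2Q(L_2)$ with
\[
Q(t)=d\chi_1\bigl((L_1-t)w\bigr)-w(\tr L_1)\,\chi_1 ,
\]
and $Q=0$ by \eqref{dchi}.

By $(*)$, applied to the map $w\mapsto\partial_wh_2$, the second block vanishes
for all $w$ exactly when $h_2$ does not depend on $x$. The same argument works
with $x$ and $y$ interchanged. So $E_g=0$ if and only if $h_1=h_1(x)$,
$h_2=h_2(y)$, $E_{h_1}=0$ and $E_{h_2}=0$. By Lemma \ref{lie}, this proves both
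(a) and (b). \qed

\end{document}
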